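\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}

\title{Picky Elements and Character Degrees\\
in Simple Groups with TI Sylow Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

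\begin{document}

\maketitle

\begin{abstract}
Moret\'o proved the global picky conjecture for the simple groups with a
noncyclic TI Sylow $p$-subgroup, and found the elements at which its strong
form holds, by comparing character values family by family. This paper gives
a short proof in which the only character-theoretic input about the simple
groups is their degrees. The bijection comes from the case of equality in an
elementary inequality between sums of squares.
\end{abstract}

\tableofcontents

\section{Introduction}

Alperin's main problem of block theory asks how the character values of a
finite group $G$ can be recovered from its $p$-local subgroups. Moret\'o
\cite{mor} has proposed an answer for the \emph{picky} elements, that is, the
$p$-elements that belong to only one Sylow $p$-subgroup $P$. His global picky
conjecture says that the characters of $G$ and of $\bN_G(P)$ can be matched so
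as to have the same zeros and the same fields of values on these elements. The
strong picky conjecture asks for the same values up to sign. He settled both
for the following groups.

\begin{thmA}
\textup{(Moret\'o \cite[Theorem~3.2]{mor}).} Suppose that the finite simple
group $G$ has a noncyclic TI Sylow $p$-subgroup $P$. Then $G$ satisfies the
global picky conjecture at $p$, and a nonidentity element $x\in P$ satisfies
the strong picky conjecture if and only if $x\notin P'$.
\end{thmA}

The proof in \cite{mor} takes four infinite families in turn, tabulates the
values of the characters of $G$ and of $\bN_G(P)$ on every class of
$p$-elements, and compares the tables. Five more groups are checked by
computer. I show here that these values are not needed.

The idea is to look at the multiplicities in $\chi_P$ instead. For $n$ in the
set $\cd(P)$ of irreducible character degrees of $P$, let $\sigma_n$ be the sum
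of the irreducible characters of $P$ of degree $n$, and put
$$
\Lambda=\sum_{n\in\cd(P)}\ZZ\sigma_n .
$$

\begin{thmB}
Let $G$ and $P$ be as in Theorem~A. There are a bijection
$$
f:\{\chi\in\Irr(G)\mid \chi(1)_p<|P|\}\longrightarrow\Irr(\bN_G(P))
$$
and signs $\varepsilon_\chi$ such that
$$
\chi(1)_p=f(\chi)(1)_p
\qquad\text{and}\qquad
\varepsilon_\chi\chi_P-f(\chi)_P\in\Lambda .
$$
\end{thmB}

Here is why this is true. Since $P$ is TI, a certain sum of squares of
differences of multiplicities is the same for $G$ as for $\bN_G(P)$. The degree
of a character bounds its contribution from below, and the characters of
$\bN_G(P)$ attain these bounds. So those of $G$ must attain them too, and this
determines their restrictions modulo $\Lambda$, up to sign. The members of
$\Lambda$ are integer-valued and vanish outside $P'$, which already gives most
of Theorem~A. The rest follows from congruences.

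Section~2 contains the conjectures, a discussion of earlier work, and the
identity between sums of squares. Both theorems are proved in Section~3. As in
\cite{mor}, I rely on the known list of the groups involved, and hence on the
classification of finite simple groups. I also quote the group structure of
their Sylow normalizers and some facts about their character degrees. No result
of \cite{mor} is used.

\section{The global picky conjecture}

Let $P\in\Syl_p(G)$ and $H=\bN_G(P)$. For a finite group $K$, write
$K^\#=K\setminus\{1\}$. If $\mathcal S\subseteq K$, let $\Irr^{\mathcal S}(K)$
consist of the irreducible characters of $K$ that are not identically zero on
$\mathcal S$, and abbreviate $\Irr^{\{x\}}(K)$ to $\Irr^x(K)$. Standard
character theory is used as in \cite{isa}.

\begin{conjecture}[Moret\'o's global picky conjecture]\label{conj:global}
For each set $\mathcal P\subseteq P$ of picky elements, some bijection
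$f:\Irr^{\mathcal P}(G)\to\Irr^{\mathcal P}(H)$ has the following properties
for all $\chi\in\Irr^{\mathcal P}(G)$ and $x\in\mathcal P$:
\begin{enumerate}[label=(\arabic*)]
\item $\chi(1)_p=f(\chi)(1)_p$;
\item $\QQ(\chi(x))=\QQ(f(\chi)(x))$;
\item $f(\Irr^x(G))=\Irr^x(H)$.
\end{enumerate}
\end{conjecture}

A picky element $x\in P$ satisfies the \emph{strong picky conjecture} if some
bijection $\Irr^x(G)\to\Irr^x(H)$ preserves the $p$-parts of the degrees and,
up to sign, the values at $x$.

Before Theorem~A, Malle \cite{mal} had proved the one-element form of the
conjecture for several families in defining characteristic, among them the
small Ree groups. Breuer had treated the sporadic groups (see
\cite[Theorem~2.7]{mor}). The numerical comparison of $G$ and $H$ for TI Sylow
subgroups is due to Blau and Michler \cite{bm} and to Eaton \cite{eat01}; the
part we need is checked in Lemma~\ref{lem:G}. Weak forms of perfect isometry in
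this setting were studied by Eaton \cite{eat08} and by Narasaki and Uno
\cite{nar,nu}. The idea of a signed bijection that agrees with restriction
modulo a lattice appears, with a different lattice, in Evseev's work
\cite{evs}.

The method below descends from the exceptional character theory of Brauer,
Suzuki and Feit (see \cite[Chapter~7]{isa}). Green, Lehrer and Lusztig
\cite{gll} counted characters of $p'$-degree by means of a sum of squares of
known character values. We argue in the opposite direction, from the count to
the values.

Suppose now that $P$ is TI, so that distinct conjugates of $P$ meet trivially.
Equivalently,
\begin{equation}\label{eq:ti}
x\in P^\#,\quad g\in G,\quad x^g\in P\qquad\Longrightarrow\qquad g\in H.
\end{equation}
The next lemma is a special case of the Brauer--Suzuki isometry.

\begin{lemma}\label{lem:isometry}
If $P$ is TI and $\varphi,\varphi'\in\Irr(P)$ have the same degree, then
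$$
\sum_{\chi\in\Irr(G)}[\chi_P,\varphi-\varphi']^2
=\sum_{\psi\in\Irr(H)}[\psi_P,\varphi-\varphi']^2 .
$$
\end{lemma}

\begin{proof}
Put $\alpha=\varphi-\varphi'$. Both $\alpha^G$ and $\alpha^H$ vanish at $1$,
and they agree on $P^\#$ by \eqref{eq:ti} and the induction formula. By
Frobenius reciprocity, the two sums are
$[\alpha^G,\alpha^G]=[(\alpha^G)_P,\alpha]$ and
$[\alpha^H,\alpha^H]=[(\alpha^H)_P,\alpha]$.
\end{proof}

\section{Simple groups with TI Sylow $p$-subgroups}

From now on $G$ and $P$ are as in Theorem~A. The picky elements of $P$ are then
those of $P^\#$. The possibilities for $G$ are given by
\cite[Proposition~1.3]{bm}.

\begin{theorem}\label{thm:list}
Either $G$ is one of
$$
\PSL_2(q)\ (q\ge4),\quad \PSU_3(q)\ (q\ge3),\quad
{}^2B_2(q)\ (p=2),\quad {}^2G_2(q)\ (p=3),
$$
where $q$ is a power of $p$, and $q=pm^2$ with $m\ge p$ in the last two
families; or $(G,p)$ is one of
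$$
(\PSL_3(4),3),\quad (M_{11},3),\quad ({}^2F_4(2)',5),\quad
(McL,5),\quad (J_4,11).
$$
\end{theorem}

We speak of the \emph{four families} and the \emph{isolated cases}. Put
$d=(2,q-1)$ for $\PSL_2(q)$, $d=(3,q+1)$ for $\PSU_3(q)$, and $d=1$ for the
Suzuki and Ree groups. For $\PSU_3(q)$ put $r=(q+1)/d$, and for $McL$ and $J_4$
put $q=p$. Finally, for any finite group $K$ let
$$
\Irr_n(K)=\{\xi\in\Irr(K)\mid \xi(1)_p=n\}.
$$

\subsection{The Sylow normalizer}

We use the following group-theoretic facts. See \cite[II.8 and II.10]{hup} for
the linear and unitary groups, \cite{suz} for the Suzuki groups,
\cite{war,dmw} for the Ree groups, and \cite{atlas} for the isolated cases.

\begin{enumerate}[label=(S\arabic*)]
\item In the four families, $H/P$ is cyclic and acts semiregularly on
$(P/P')^\#$ with $d$ orbits; we write $e=|H:P|$. Here $|P:P'|=q^2$ for
$\PSU_3(q)$, and $|P:P'|=q$ otherwise. In the isolated cases, $|P:P'|=p^2$, and
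$H/P$ is as in Table~\ref{tab:isolated} and is transitive on $(P/P')^\#$.

\item For $\PSU_3(q)$, ${}^2G_2(q)$, $McL$ and $J_4$, put $Z=\bZ(P)$. Then
$|P|=q^3$, $|Z|=q$, the group $H$ is transitive on $Z^\#$, and each
$x\in P\setminus Z$ is $P$-conjugate to every element of $xZ$. (For the Ree
groups, the last property holds because the commutator map
$P/P'\times P'/Z\to Z$ is, up to sign, the multiplication of $\FF_q$.) For all
other groups, put $Z=1$.

\item We have $Z\le P'$, with equality except for the Suzuki and Ree groups.
For these, let $\theta$ be the automorphism $a\mapsto a^{pm}$ of $\FF_q$, whose
square is $a\mapsto a^p$. Then $P/Z$ is the set $\FF_q\times\FF_q$ with product
$$
(a,b)(a',b')=(a+a',\,b+b'+a(a')^\theta),
$$
the subgroup $P'/Z$ consists of the central elements $(0,b)$, and a complement
$\FF_q^\times$ to $P$ in $H$ acts by $(a,b)\mapsto(ta,t^{1+\theta}b)$.
\end{enumerate}

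In (S3), the fixed field of $\theta$ is $\FF_p$. The map
$t\mapsto t^{1+\theta}$ has kernel $\FF_p^\times$, so its image is the group of
nonzero squares. This is all of $\FF_q^\times$ if $p=2$. If $p=3$, it has index
$2$ and does not contain $-1$.

\begin{lemma}\label{lem:P}
The nonlinear irreducible characters of $P$ are $q-1$ characters of degree $q$,
forming one $H$-orbit, if $Z\ne1$, together with $p(q-1)$ characters of $P/Z$
of degree $m$, if $P'\ne Z$. Every $\Delta\in\Lambda$ has the following
properties.
\begin{enumerate}[label=(\alph*)]
\item $\Delta$ vanishes on $P\setminus P'$. Its values lie in $p\ZZ$, and in
$pm\ZZ$ if $P'\ne Z$.
\item $\Delta(1)-\Delta(z)$ is divisible by $|P:P'|$ for $z\in P'$, and by
$q^2$ for $z\in Z^\#$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\in\Irr(P)$ lie over a nonprincipal $\mu\in\Irr(Z)$. By (S2),
$\varphi(x)=\varphi(xz)=\mu(z)\varphi(x)$ for $x\notin Z$ and $z\in Z$. So
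$\varphi$ vanishes outside $Z$, has degree $|P:Z|^{1/2}=q$, and is determined
by $\mu$. The $q-1$ choices of $\mu$ are $H$-conjugate.

Suppose that $P'\ne Z$. If $a\ne0$, then $(a,b)$ commutes with $(a',b')$
exactly when $a'/a\in\FF_p$, so its class has size $q/p$. Hence $P/Z$ has
$q+p(q-1)$ classes, and $p(q-1)$ nonlinear irreducible characters. These all
have the same degree: two that lie over the same character of $P'/Z$ differ by
a linear factor, and $H$ together with complex conjugation is transitive on the
nonprincipal characters of $P'/Z$. As $q^2-q=p(q-1)m^2$, that degree is $m$.

Writing $\rho$ for regular characters, we now have $\sigma_1=\rho_{P/P'}$,
$m\sigma_m=\rho_{P/Z}-\rho_{P/P'}$ and $q\sigma_q=\rho_P-\rho_{P/Z}$. Thus,
ignoring rows and columns that do not occur, the values are
$$
\begin{array}{c|cccc}
 & 1 & Z^\# & P'\setminus Z & P\setminus P'\\ \hline
\sigma_1 & |P:P'| & |P:P'| & q & 0\\
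\sigma_m & pm(q-1) & pm(q-1) & -pm & 0\\
\sigma_q & q(q-1) & -q & 0 & 0
\end{array}
$$
Since $|P:P'|=q=pm^2$ when $P'\ne Z$, parts (a) and (b) follow.
\end{proof}

As $P$ is a normal Sylow subgroup of $H$, each $\varphi\in\Irr(P)$ extends to
its stabilizer $H_\varphi$. By the theorems of Gallagher and Clifford, the
characters $\psi\in\Irr(H)$ over $\varphi$ correspond to the characters
$\beta\in\Irr(H_\varphi/P)$, with
\begin{equation}\label{eq:clifford}
\psi_P=\beta(1)\cdot(\text{the sum of the $H$-orbit of }\varphi).
\end{equation}
In particular, $\psi(1)_p=\varphi(1)$.

\begin{lemma}\label{lem:H}
The irreducible characters of $H$ are counted as follows.
\begin{enumerate}[label=(\alph*)]
\item In the four families, $\Irr_1(H)$ consists of $e$ linear characters and
$d$ characters of degree $e$. In the isolated cases, its degrees are those in
Table~\ref{tab:isolated}.
\item $|\Irr_m(H)|=2,\,6$ for ${}^2B_2(q)$, ${}^2G_2(q)$, respectively.
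\item $|\Irr_q(H)|=r,\,1,\,6,\,7$ for $\PSU_3(q)$, ${}^2G_2(q)$, $McL$, $J_4$,
respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (S1) and \eqref{eq:clifford}. Note that in the isolated
cases $|H_\varphi/P|=|H:P|/(p^2-1)\le2$ for nonprincipal linear $\varphi$.

For (b), an element $t\ne1$ of the complement fixes no noncentral class of
$P/Z$ and no nonprincipal linear character. It fixes a nonidentity central
element only if $p=3$ and $t=-1$, and then it fixes all $q-1$ of them. We apply
Brauer's permutation lemma. If $p=2$, then $\Irr_m(P)$ consists of two regular
orbits. If $p=3$, then $q-1$ of its members have a stabilizer of order $2$ and
form two orbits, and the others form two regular orbits. This gives $2$ and
$2\cdot2+2$ characters of $H$.

In (c), the subgroup $H_\varphi/P$ is normal in $H/P$ with cyclic quotient of
order $q-1$. So it is $C_r$, $1$, $C_6$, $\SL_2(3)$, respectively.
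\end{proof}

\begin{table}[ht]
$$
\begin{array}{c|c|c|c||c|c}
G & H/P & \text{degrees of }H/P & \text{rest of }\Irr_1(H) & M &
\text{residues for }G\\ \hline
\PSL_3(4) & Q_8 & 1^4\,2 & 8 & 9 & 1^5\,2\\
M_{11} & SD_{16} & 1^4\,2^3 & 8^2 & 9 & 1^6\,2^3\\
{}^2F_4(2)' & C_4\circ\SL_2(3) & 1^6\,2^6\,3^2 & 24^2 & 25 & 1^8\,2^6\,3^2\\
McL & C_3\rtimes C_8 & 1^8\,2^4 & 24 & 5 & 1^9\,2^4\\
J_4 & C_5\times 2.S_4 & 1^{10}\,2^{15}\,3^{10}\,4^5 & 120^2 & 11 &
1^{12}\,2^{15}\,3^{10}\,4^5
\end{array}
$$
\caption{The isolated cases. Exponents denote multiplicities.}
\label{tab:isolated}
\end{table}

\subsection{The degrees of $G$}

The degrees of $G$ are taken from \cite[\S38]{dor}, \cite[Table~2]{sf},
\cite[Theorem~13]{suz}, \cite[pp.~87--88]{war} and \cite{atlas}.

In the isolated cases, put $M=p^2$ if $P$ is abelian and $M=p$ otherwise. The
\emph{residue} of $\chi\in\Irr_1(G)$ is the distance from $\chi(1)$ to the
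nearest multiple of $M$. The last column of Table~\ref{tab:isolated} lists
these residues. For $McL$ and $J_4$ they are also tabulated by Isaacs and
Navarro \cite[Section~1]{in}.

\begin{lemma}\label{lem:G}
We have $|\Irr_n(G)|=|\Irr_n(H)|$ for every $n<|P|$.
\end{lemma}

\begin{proof}
In the four families, the Steinberg character is the only irreducible character
of defect zero, and the other degrees divisible by $p$ are as follows.
$$
\begin{array}{c|c|l}
G & |\Irr(G)| & \text{degrees divisible by $p$ but not by $|P|$}\\ \hline
\PSL_2(q) & e+d+1 & \text{none}\\
\PSU_3(q) & e+d+r+1 & q(q-1)\text{ once};\quad q(q^2-q+1),\ r-1\text{ times}\\
{}^2B_2(q) & q+3 & m(q-1)\text{ twice}\\
{}^2G_2(q) & q+8 & m(q^2-1)\text{ and }\tfrac12m(q-1)(q\pm3m+1)
                   \text{ twice each};\\
 & & q(q^2-q+1)\text{ once}
\end{array}
$$
Subtraction gives $|\Irr_1(G)|=e+d$. In the isolated cases, $|\Irr_1(G)|$ is
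given by Table~\ref{tab:isolated}. The remaining characters have defect zero,
except for six with $\chi(1)_5=5$ in $McL$ (of degrees $770$, $3520$, $10395$,
twice each) and seven with $\chi(1)_{11}=11$ in $J_4$ (of degrees $35411145$
twice, $786127419$ three times, $1085604531$ and $2692972480$). Now compare
with Lemma~\ref{lem:H}.
\end{proof}

\subsection{The bijection}

For $s\ge0$, let $V_s=\ZZ^{s+1}/\ZZ(1,\ldots,1)$, let $u_0,\ldots,u_s\in V_s$
be the images of the unit vectors, and define $Q$ on $V_s$ by
$$
Q(a_0,\ldots,a_s)=\sum_{i<j}(a_i-a_j)^2 .
$$
The following is the well-known description of the shortest vectors in the dual
of the root lattice $A_s$.

\begin{lemma}\label{lem:short}
If $0\ne v\in V_s$, then $Q(v)\ge s$, with equality if and only if $v=\pm u_i$
for some $i$.
\end{lemma}

\begin{proof}
Suppose that exactly $k$ coordinates of $v$ take the largest value. Then
$1\le k\le s$ and $Q(v)\ge k(s+1-k)\ge s$. Equality means that $k\in\{1,s\}$
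and that all other coordinates are one less than the largest.
\end{proof}

Fix $n\in\cd(P)$, and let $\varphi_0,\ldots,\varphi_s$ represent the $H$-orbits
on $\Irr_n(P)$. If $\xi$ is a character of $G$ or of $H$, the multiplicities in
$\xi_P$ are constant on these orbits. We record them in
$$
v_n(\xi)=\bigl([\xi_P,\varphi_0],\ldots,[\xi_P,\varphi_s]\bigr)\in V_s .
$$
By \eqref{eq:clifford}, $v_n$ vanishes on $\Irr(H)\setminus\Irr_n(H)$. Summing
Lemma~\ref{lem:isometry} over the pairs $\varphi_i,\varphi_j$, we get
\begin{equation}\label{eq:sum}
\sum_{\chi\in\Irr(G)}Q(v_n(\chi))=\sum_{\psi\in\Irr_n(H)}Q(v_n(\psi)).
\end{equation}

\begin{proposition}\label{prop:key}
Let $n\in\cd(P)$. Then $v_n$ vanishes on $\Irr(G)\setminus\Irr_n(G)$, and there
is a bijection $f_n:\Irr_n(G)\to\Irr_n(H)$ with
$v_n(f_n(\chi))=\pm v_n(\chi)$.
\end{proposition}

\begin{proof}
If $s=0$, then $V_s=0$ and Lemma~\ref{lem:G} is all that is needed. So we
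assume that $s\ge1$. By Lemma~\ref{lem:P}, $n$ is $1$ or $m$. When $n=m$, we
may assume that the case $n=1$ has been proved.

Suppose first that $G$ lies in one of the four families. Since $H/P$ is cyclic,
\eqref{eq:clifford} shows that $v_n(\psi)$ is one of the $u_i$ for every
$\psi\in\Irr_n(H)$. By Lemma~\ref{lem:G}, the right side of \eqref{eq:sum} is
therefore $s\,|\Irr_n(G)|$.

On the other hand, $v_n(\chi)\ne0$ for every $\chi\in\Irr_n(G)$. Suppose not.
If $n=1$, then $\chi_P$ is the sum of a multiple of $\sigma_1$ and of nonlinear
irreducible characters, so $p$ divides $\chi(1)$. If $n=m$, then also
$v_1(\chi)=0$, so $\chi_P\in\Lambda$ and $pm$ divides $\chi(1)$ by
Lemma~\ref{lem:P}. Both contradict $\chi(1)_p=n$.

Thus, by Lemma~\ref{lem:short}, each member of $\Irr_n(G)$ contributes at least
$s$ to \eqref{eq:sum}. It follows that each contributes exactly $s$, and that
the other characters of $G$ contribute nothing. This proves the first
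assertion, and shows that $v_n(\chi)$ is some $\pm u_i$ for
$\chi\in\Irr_n(G)$. If $s=1$, then $u_0=-u_1$ and any bijection will do. If
$s\ge2$, the sets $\{\pm u_i\}$ are disjoint. Let $g_i$ and $h_i$ count the
members of $\Irr_n(G)$ and of $\Irr_n(H)$ that $v_n$ sends into $\{\pm u_i\}$.
Lemma~\ref{lem:isometry} says that $g_i+g_j=h_i+h_j$ whenever $i\ne j$. As
there are at least three indices, $g_i=h_i$ for all $i$, and $f_n$ exists.

In the isolated cases, $n=s=1$. Take $\varphi_0=1_P$ and identify $v_1(\xi)$
with the integer $[\xi_P,\varphi_0-\varphi_1]$, so that $Q(v)=v^2$. For
$\chi\in\Irr_1(G)$ we have $\chi_P-v_1(\chi)1_P\in\Lambda$, whence
$v_1(\chi)\equiv\chi(1)\pmod M$. So $|v_1(\chi)|$ is at least the residue of
$\chi$. For $\psi\in\Irr_1(H)$, \eqref{eq:clifford} gives $v_1(\psi)=\psi(1)$
if $P\le\ker\psi$, and $v_1(\psi)=-1$ otherwise. By Table~\ref{tab:isolated},
the numbers $|v_1(\psi)|$ are exactly the residues for $G$. Hence there is a
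bijection $f_1$ with $|v_1(\chi)|\ge|v_1(f_1(\chi))|$. Again \eqref{eq:sum}
forces equality throughout, and forces $v_1$ to vanish on the other irreducible
characters of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $f$ be the union of the $f_n$. It has the required domain by
Lemma~\ref{lem:G}. For $\chi\in\Irr_n(G)$, choose $\varepsilon_\chi$ with
$\varepsilon_\chi v_n(\chi)=v_n(f(\chi))$. For every other $k\in\cd(P)$, both
$v_k(\chi)$ and $v_k(f(\chi))$ are zero. So irreducible characters of $P$ of
equal degree have equal multiplicity in $\varepsilon_\chi\chi_P-f(\chi)_P$,
which therefore lies in $\Lambda$.
\end{proof}

\subsection{The values on $P$}

Let $f$ be the bijection of Theorem~B.

\begin{proposition}\label{prop:values}
Let $\psi=f(\chi)$ and $x\in P^\#$. Then $\QQ(\chi(x))=\QQ(\psi(x))$, and
$\chi(x)=0$ if and only if $\psi(x)=0$. If $x\notin P'$, then
$\psi(x)=\varepsilon_\chi\chi(x)$.
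\end{proposition}

\begin{proof}
By Lemma~\ref{lem:P}(a), $\varepsilon_\chi\chi(x)-\psi(x)$ is an integer, and
it is zero if $x\notin P'$. It only remains to compare the zeros when
$x\in P'$. Put $n=\chi(1)_p$.

Suppose that $n$ is $1$ or $m$. Then $Z\le\ker\psi$, and $P'/Z$ is central in
$P/Z$. So $\psi_{P'}=n\eta$ for a character $\eta$ of $P'$ of degree prime to
$p$. By Lemma~\ref{lem:P}(a), $\varepsilon_\chi\chi(x)/n\in\eta(x)+p\ZZ$. Thus
$\psi(x)/n$ and $\varepsilon_\chi\chi(x)/n$ are algebraic integers congruent to
$\eta(1)$ modulo every maximal ideal that contains $p$. Neither is zero.

Suppose that $n=q$. Then $\psi_P$ is a multiple of $\sigma_q$, so $\psi_P$ and
$\chi_P$ both lie in $\Lambda$. If $x\in Z$, Lemma~\ref{lem:P}(b) shows that
$\chi(x)$ and $\psi(x)$ are nonzero integers with $p$-part $q$. If $x\notin Z$,
then $G$ is a Ree group, $\psi(x)=0$, and $\chi(x)\in q\ZZ$ by
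Lemma~\ref{lem:P}(b). By (S2) and (S3), the $H$-class of $x$ has size
$q(q-1)/2$ and does not contain $x^{-1}$. So, by \eqref{eq:ti}, $x$ is not real
in $G$ and $|\bC_G(x)|=2q^2$. The second orthogonality relation gives
$$
\sum_{\xi\in\Irr(G)}(\operatorname{Re}\xi(x))^2=\tfrac12|\bC_G(x)|=q^2 .
$$
Since $1_G$ contributes $1$, we have $|\chi(x)|<q$, and therefore $\chi(x)=0$.
\end{proof}

\begin{proposition}\label{prop:failure}
No nonidentity element $z\in P'$ satisfies the strong picky conjecture.
\end{proposition}

\begin{proof}
The members of $\Irr_1(H)$ have $P'$ in their kernel. By Theorem~B and
Lemma~\ref{lem:P}(b), every $\chi\in\Irr_1(G)$ therefore satisfies
$\chi(z)\equiv\chi(1)\pmod{|P:P'|}$; in particular $\chi(z)\ne0$. If the strong
picky conjecture held for $z$, then for each such $\chi$ there would be some
$\psi\in\Irr_1(H)$ with
$$
\chi(1)\equiv\chi(z)=\pm\psi(z)=\pm\psi(1)\pmod{|P:P'|}.
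$$
One degree of each group with $P'\ne1$ rules this out.
$$
\begin{array}{c|c|c|c|c}
G & \chi(1) & |P:P'| & \chi(1)\text{ modulo }|P:P'| &
\text{possible }\psi(1)\\ \hline
\PSU_3(q) & q^2-q+1 & q^2 & -(q-1) & 1,\ (q^2-1)/d\\
{}^2B_2(q) & (q-1)(q+2m+1) & q & -(2m+1) & 1,\ q-1\\
{}^2G_2(q) & (q^2-1)(q+3m+1) & q & -(3m+1) & 1,\ q-1\\
McL & 22 & 25 & -3 & 1,\ 2,\ 24\\
J_4 & 299367 & 121 & 13 & 1,\ 2,\ 3,\ 4,\ 120
\end{array}
$$
Indeed, in the first row $1<q-1<q^2/2$, and $q-1<(q^2-1)/3<q^2/2$ if $d=3$. In
the next two rows $1<pm+1<q-1$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Characters of defect zero vanish on $P^\#$. Hence, by
Proposition~\ref{prop:values}, for every $\mathcal P\subseteq P^\#$ the map $f$
restricts to a bijection $\Irr^{\mathcal P}(G)\to\Irr^{\mathcal P}(H)$ with the
three properties in Conjecture~\ref{conj:global}. The same proposition gives
the strong picky conjecture on $P\setminus P'$, and
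Proposition~\ref{prop:failure} gives its failure on the rest of $P^\#$.
\end{proof}

\subsection{Malle's refinement}

Malle asked whether the bijections can also preserve the $p$-parts of the
nonzero values (see \cite[Section~3.5]{mor}). Here the $p$-part of a nonzero
algebraic integer of degree $k$ over $\QQ$ is the $k$th root of the $p$-part of
its norm. For the present groups, this is observed in \cite{mor} by inspecting
the tables. It is also contained in the proof of
Proposition~\ref{prop:values}: outside $P'$ the values of $\chi$ and $f(\chi)$
agree up to sign, and on $P'$ every nonzero value of either character has
$p$-part $\chi(1)_p$.

\end{document}
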